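\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{On the space of tilings of a square, and of a cube, by boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Conant and Michaels proved that the space of tilings of a square by at most $n$ rectangles is homotopy equivalent to a wedge of $(n-1)$-spheres, and computed the number of spheres for $n\le 28$. We find this number for every $n$: it is an alternating sum of semi-Baxter numbers. We then determine the number of rectangulations modulo $4$. This proves their conjecture that it is $8$-periodic modulo $2$, and shows that modulo $4$ it is not eventually periodic. Finally, we show that the wedge theorem fails in every dimension $d\geq 3$. The space of tilings of a $d$-cube by at most $n$ boxes has connectivity of order $n^{1/d}$, and any given finite complex, suitably suspended, is a homotopy retract of it once $n$ is large.
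\end{abstract}
\maketitle

\section{Introduction}
Let $\TT_n^d$ be the set of tilings of the cube $I^d=[0,1]^d$ by at most $n$ axis-parallel boxes. The distance between two tilings is the Hausdorff distance between the unions of the boundaries of their tiles. We write $X_n^d=\TT_n^d\setminus\TT_{n-1}^d$ for the tilings with exactly $n$ tiles, and omit $d$ when $d=2$. Conant and Michaels \cite{CM} used discrete Morse theory to show that $\TT_n$ is homotopy equivalent to a wedge of $k_n$ spheres of dimension $n-1$, and they found $k_n$ for $n\leq 28$ by running a recursion on a computer. The aim of this paper is to identify $k_n$, to settle the parity conjecture made in \cite{CM}, and to decide whether the wedge theorem extends to higher dimensions.

The answer involves the \emph{semi-Baxter numbers} $b_n=1,2,6,23,104,530,\ldots$, which count the permutations of $n$ letters avoiding the vincular pattern $2\underline{41}3$. We use three results of Bouvel, Guerrini, Rechnitzer and Rinaldi \cite[\S3]{BGRR}. First, $b_n$ is the number of nodes at level $n$ of the tree whose root, at level $1$, has label $(1,1)$, and in which the labels of the children of a node are given by
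\begin{equation}\label{eq:rule}
(h,k)\ \longrightarrow\ (1,k+1),\ldots,(h,k+1),\quad (h+1,k),\ldots,(h+k,1).
\end{equation}
The other two \cite[Proposition 13 and Theorem 14]{BGRR} say that, for $n\geq 2$,
\begin{gather}
(n+3)(n+4)\,b_n=(11n^2+11n-6)\,b_{n-1}+(n-2)(n-3)\,b_{n-2},\label{eq:rec}\\
b_n=\frac{24}{(n-1)n^2(n+1)(n+2)}\sum_{j=0}^{n-2}\binom{n}{j+2}\binom{n+2}{j}\binom{n+j+2}{j+1}.\label{eq:sum}
\end{gather}
The value of $b_0$ plays no role in \eqref{eq:rec}, and we set $b_0=0$.

\begin{theorem}\label{thm:wedge}
For every $n\geq1$ we have $\TT_n\simeq\bigvee_{i=1}^{k_n}S^{n-1}$, where
$$k_n=\sum_{m=2}^n(-1)^{n-m}\,b_m .$$
\end{theorem}

By \cite{BGRR}, $b_n\sim A\mu^nn^{-6}$ with $A>0$ and $\mu=(11+5\sqrt5)/2$, so $k_n\sim \frac{\mu}{\mu+1}A\mu^nn^{-6}$. Our proof of Theorem~\ref{thm:wedge} does not use the wedge theorem of \cite{CM}. It rests on a decomposition in which all the pieces have the same dimension.

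\begin{theorem}\label{thm:strata}
The space $X_n$ has a partition into sets $E_1,\ldots,E_{b_n}$, each homeomorphic to $\R^{n-1}$, such that $E_1\cup\cdots\cup E_i$ is closed in $X_n$ for every $i$.
\end{theorem}

As in \cite{CM}, a \emph{rectangulation} is a class of tilings of the square under homeomorphisms which fix the corners and keep horizontal edges horizontal and vertical edges vertical. A point where four tiles meet is a \emph{singular vertex}. Let $t_{n,s}$ count the rectangulations with $n$ tiles and $s$ singular vertices, and put $t_n=\sum_s t_{n,s}$. Figure~\ref{fig:data} lists the first values.

\begin{corollary}\label{cor:signed}
For every $n\geq 1$ we have $\sum_s(-1)^st_{n,s}=b_n$.
\end{corollary}
\begin{proof}
Let $n\geq2$, the case $n=1$ being trivial. By \cite[\S3]{CM}, $\TT_n$ is a cell complex with one cell of dimension $m-s-1$ for each rectangulation with $m\le n$ tiles and $s$ singular vertices. Hence $\chi(\TT_n)-\chi(\TT_{n-1})=(-1)^{n-1}\sum_s(-1)^st_{n,s}$. By Theorem~\ref{thm:wedge} this difference is also $(-1)^{n-1}(k_n+k_{n-1})=(-1)^{n-1}b_n$.
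\end{proof}

\begin{figure}[ht]
\begin{tabular}{c|cccccccccc}
$n$&1&2&3&4&5&6&7&8&9&10\\ \hline
$t_n$&1&2&6&25&128&758&5014&36194&280433&2303918\\
$b_n$&1&2&6&23&104&530&2958&17734&112657&750726\\
$k_n$&0&2&4&19&85&445&2513&15221&97436&653290
\end{tabular}
\caption{Rectangulations, semi-Baxter numbers and spheres.}\label{fig:data}
\end{figure}

The closest work since \cite{CM} is that of Fusy, Narmanli and Schaeffer \cite{FNS}. They encode rectangulations by walks in a quadrant and obtain a recurrence for $\sum_st_{n,s}v^s$, as well as its asymptotics for $v\geq0$. They also show that $b_n$ counts plane bipolar posets with $n+2$ vertices. Corollary~\ref{cor:signed} can be extracted from their results as well. In their encoding a rectangulation is such a poset with a Delannoy path in each face, and at $v=-1$ the paths in a face have total weight $1$. For rectangulations without singular vertices, see also \cite{reading,ACFF}.

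Conant and Michaels conjectured that $t_n$ is odd exactly when $n\equiv1$ or $4\pmod 8$. They checked this for $n\le28$, and proved that $t_n$ is even for $n\equiv 2,3\pmod 4$ and that $t_{4k+1}\equiv t_{4k+4}\pmod2$. We prove a stronger statement. Let $\beta(m)$ be the number of occurrences of the block $10$ in the binary expansion of $m$. Let $f$ be the paperfolding sequence: $f(m)$ is $0$ or $1$ according as the odd part of $m$ is $1$ or $3$ modulo $4$.

\begin{theorem}\label{thm:mod4}
If $n\equiv2$ or $3\pmod4$, then $t_n\equiv2\pmod4$. For all $m\geq0$, modulo $4$,
\begin{align*}
t_{8m+1}&\equiv(-1)^{\beta(m)},& t_{8m+4}&\equiv(-1)^{m+\beta(m)},\\
t_{8m+5}&\equiv 2f(m+1),& t_{8m+8}&\equiv 2+2f(m+1).
\end{align*}
In particular, $t_n$ is odd if and only if $n\equiv1$ or $4\pmod 8$, and $t_n$ is not eventually periodic modulo $4$.
\end{theorem}

Returning to topology, we ask whether tilings of a cube behave like tilings of a square. They do not. Recall that $Y$ is a \emph{homotopy retract} of $Z$ if some composite $Y\to Z\to Y$ is a homotopy equivalence.

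\begin{theorem}\label{thm:high}
Fix $d\geq3$.
\begin{enumerate}
\item[(a)] Let $K$ be a nonempty finite simplicial complex. For every sufficiently large $n$, some iterated suspension of $K$ is a homotopy retract of $\TT_n^d$.
\item[(b)] For every sufficiently large $n$, the least $j$ with $\pi_j(\TT^d_n)\neq0$ satisfies
$$d\,n^{1/d}-d-1\le j\le 2d\,n^{1/d}.$$
\end{enumerate}
\end{theorem}

Taking $K$ to be a Moore space, we see that any finite abelian group is a summand of a homology group of $\TT_n^d$ for all large $n$. So for $d\geq3$ and large $n$, the space $\TT_n^d$ is not homotopy equivalent to any wedge of spheres, even of mixed dimensions.

We do not determine the best constant in (b). Nor do we give a closed formula for the individual numbers $t_{n,s}$. The generating functions of $t_{n,0}$ and of $t_n$ are known not to be D-finite \cite{FNS}, so no recurrence like \eqref{eq:rec} holds for them.

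\section{Proof of Theorem~\ref{thm:strata}}
We remove the tile in the upper right corner, as is often done for floorplans (see \cite{ABP}). We combine the removal with a stretch, so that the fibers are exactly unions of intervals. All continuity statements follow from Lemma~\ref{lem:coord} at the end of the section.

Given a tiling, let $A_1,\ldots,A_r$ be the tiles along the right side of the square, from bottom to top. A \emph{mark} of $A_i$ is an interior point of its bottom edge which is the upper left corner of some tile. The marks cut this edge into $\omega_i\geq1$ intervals. Let $k$ be the number of tiles along the top side. We call $(\omega_1,\ldots,\omega_r;k)$ the \emph{profile} of the tiling, and $(h,k)$ with $h=\sum\omega_i$ its \emph{label}. The numbers $r$ and $k$ are locally constant on $X_n$. Marks survive small perturbations, so they move continuously on any set where the profile is constant.

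We construct the sets $E_i$, which we call \emph{strata}, by induction on $n$. We require in addition that the profile be constant on each stratum, and that the labels of the strata be those at level $n$ of the tree \eqref{eq:rule}. For $n=1$ there is one point, with label $(1,1)$.

Let $n\geq2$ and $\tau\in X_n$. Let $T=[x,1]\times[y,1]$ be the upper right tile and put $q=(x,y)$. Let $H\subset X_n$ be the set of tilings in which $q$ is the upper left corner of some tile, and let $V$ be its complement. The set $H$ is closed.

\emph{Tilings in $H$.} Here the bottom edge of $T$ is the union of the top edges of $j\geq1$ tiles. Delete $T$ and extend these tiles to the top of the square, obtaining $\tau'\in X_{n-1}$. Conversely, let $\tau'$ have profile $(\omega_1,\ldots,\omega_r;k)$. Choose $j\in\{1,\ldots,k\}$, take the $j$ rightmost tiles along the top, and choose a height $y<1$ above all their bottom edges. Cutting these tiles off at height $y$ and inserting $T$ gives a tiling in $H$. The two operations are continuous and inverse to each other.

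The new profile is $(\omega_1,\ldots,\omega_r,j;\,k-j+1)$. So the part of $H$ lying over a stratum $E$ with label $(h,k)$ is a topological disjoint union of $k$ copies of $E\times(0,1)$. Their labels are $(h+1,k),\ldots,(h+k,1)$.

\emph{Tilings in $V$.} Here either $y=0$, or the tile just below and to the right of $q$ extends to the left of $q$. In both cases $q$ is the lower right corner of a tile $A=[a,x]\times[y,y']$. Every tile meeting the interior of $[a,x]\times[y,1]$ lies in $[0,x]\times[y,1]$, because it is blocked by $A$ and $T$. Let $\phi\colon[0,x]\to[0,1]$ be the identity on $[0,a]$ and map $[a,x]$ affinely onto $[a,1]$. Delete $T$ and apply $\phi\times\mathrm{id}$ to these tiles. We obtain $\tau'\in X_{n-1}$, in which $A$ has become one of the tiles $A_i$ along the right side.

Conversely, given $\tau'$, choose a tile $A_i=[a,1]\times[y,y']$ and a number $x\in(a,1)$ such that $(x,y)$ is not a mark. The tiles meeting the interior of $[a,1]\times[y,1]$ all lie above height $y$. Apply $\phi^{-1}\times\mathrm{id}$ to them and insert $T$. This gives a tiling in $V$. Again the two operations are continuous and mutually inverse.

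Suppose that $(x,y)$ lies in the $l$th of the $\omega_i$ intervals, counting from the right. Then the new profile is $(\omega_1,\ldots,\omega_{i-1},l;\,k+1)$. As $(i,l)$ varies, $\omega_1+\cdots+\omega_{i-1}+l$ takes each of the values $1,\ldots,h$ once. So the part of $V$ lying over $E$ is a topological disjoint union of $h$ copies of $E\times(0,1)$. Their labels are $(1,k+1),\ldots,(h,k+1)$.

We take all these copies as the strata of $X_n$. Their labels follow the rule \eqref{eq:rule}, so there are $b_n$ of them. List first the strata in $H$, in the order of the strata of $X_{n-1}$ beneath them, and then those in $V$ in the same way. Since $H$ is closed and $\tau\mapsto\tau'$ is continuous on each of $H$ and $V$, every initial union is closed. This proves Theorem~\ref{thm:strata}.

The following lemma holds in every dimension. Call a list of boxes, some possibly degenerate, \emph{admissible} if they lie in $I^d$ and the nondegenerate ones tile $I^d$. Two tiles are \emph{in contact} if their intersection has dimension $d-1$.

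\begin{lemma}\label{lem:coord}
The admissible lists of $n$ boxes form a compact subset of $\R^{2dn}$, which maps continuously onto $\TT_n^d$. Tilings in $X_n^d$ converge to $\tau\in X^d_n$ if and only if their tiles can be numbered so as to converge to those of $\tau$. In all tilings of $X_n^d$ close to $\tau$, tiles in contact remain in contact, and facets in $\partial I^d$ remain in $\partial I^d$.
\end{lemma}
\begin{proof}
Boxes in $I^d$ form an admissible list exactly when they have disjoint interiors and total volume $1$. These are closed conditions. Suppose that a sequence of such lists converges. Each compact subset of the interior of a limit tile is eventually interior to a tile, and each boundary point of a limit tile is a limit of boundary points of tiles. This gives convergence in the Hausdorff metric. The second assertion follows by compactness.

For the third, take a small closed ball centered at a relative interior point of a contact and meeting no other tile. After a small perturbation the two tiles must still cover the ball without overlapping, so their facets still lie in a common hyperplane. Facets in $\partial I^d$ are treated in the same way.
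\end{proof}

\section{The topology of the tiling spaces}
We use a finer cell structure than the one in \cite{CM}, which is available in every dimension. The homotopy below is a continuous form of the operation, used in \cite{CM}, of adding a tile on the left.

\begin{proposition}\label{prop:cell}
The space $\TT^d_n$ is a finite cell complex, with $\TT^d_{n-1}$ as a subcomplex. A tiling in a cell of dimension $w$ has at most $(1+w/d)^d$ tiles. For $n\ge2$ the inclusion $\TT^d_{n-1}\to\TT^d_n$ is null-homotopic.
\end{proposition}
\begin{proof}
Suppose that the $i$th coordinates of the corners of a tiling take $m_i$ distinct values in $(0,1)$. Varying these values while keeping their order gives a product of open simplices, of dimension $w=\sum m_i$. By Lemma~\ref{lem:coord} the parametrization extends continuously to the closed simplices, and on the boundary $\sum m_i$ drops. These sets are the cells. The number of tiles is at most $\prod(m_i+1)\le(1+w/d)^d$.

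For $\sigma\in\TT^d_{n-1}$, let $h_s(\sigma)$ consist of the slab $[0,s]\times I^{d-1}$ and a copy of $\sigma$ compressed into $[s,1]\times I^{d-1}$. Then $h_0$ is the inclusion and $h_1$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wedge}}
The space $\TT_1$ is a point, so let $n\geq2$. Apply the long exact sequence in cohomology with compact supports to the closed sets $E_1\cup\cdots\cup E_i$ of Theorem~\ref{thm:strata}. By induction on $i$, the group
$$H^j(\TT_n,\TT_{n-1};\Z)=H_c^j(X_n;\Z)$$
is $\Z^{b_n}$ for $j=n-1$ and zero otherwise. By Proposition~\ref{prop:cell}, $\TT_n/\TT_{n-1}\simeq\TT_n\vee\Sigma\TT_{n-1}$. So the reduced cohomology of $\TT_n$ is free and concentrated in degree $n-1$, and its rank $k_n$ satisfies $k_n+k_{n-1}=b_n$. Since $k_1=0$, this gives the stated formula.

The space $\TT_2$ is a wedge of two circles. For $n\geq3$ it is the $1$-skeleton of $\TT_n$ and its inclusion is null-homotopic, so $\TT_n$ is simply connected. By the theorems of Hurewicz and Whitehead, $\TT_n$ is homotopy equivalent to a wedge of $k_n$ spheres of dimension $n-1$. \qed

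\subsection{Small deformations of a tiling}
To prove Theorem~\ref{thm:high}, we show that the local structure of $\TT^d_n$ at a single tiling is visible in its homotopy type. The argument is in the spirit of the wedge decompositions of subspace arrangements in \cite{ZZ}.

Fix $\tau\in X_n^d$ with $n\geq2$. On the set of facets of tiles not contained in $\partial I^d$, consider the equivalence relation generated by overlapping in dimension $d-1$. We call its classes \emph{walls}, and write $W$ for the set of walls. For $p\in\R^W$ and a tile $B$, let $B[p]$ be obtained by translating each facet of $B$ by $p_w$ in the coordinate normal to it, where $w$ is its wall. Facets in $\partial I^d$ stay fixed. Let $\tau[p]$ be the list of all $B[p]$. A corner $q$ of $B$ is displaced by a vector $\delta_{B,q}(p)$, each of whose entries is either a coordinate of $p$ or $0$.

For a box $B=\prod[a_i,a_i']$, possibly degenerate, define
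$$\partial B=\bigotimes_i\big([a_i']-[a_i]\big)=\sum_q\epsilon_B(q)[q]$$
in the free abelian group on $\R^d$. The indicator function of $\prod(a_i,a_i']$ is $\sum_q\epsilon_B(q)1_{\{x\le q\}}$, and the functions $1_{\{x\le q\}}$ are linearly independent. So boxes tile $I^d$, once the degenerate ones are discarded, exactly when $\sum\partial B=\partial I^d$. Let $C(\tau)$ be the set of $p\in\R^W$ which satisfy, at every corner $q$ of a tile, the \emph{local equation}
\begin{equation}\label{eq:local}
\sum_{B\text{ with corner }q}\epsilon_B(q)\,[\delta_{B,q}(p)]=\epsilon_{I^d}(q)\,[0].
\end{equation}
Here $\epsilon_{I^d}(q)=0$ unless $q$ is a corner of $I^d$.

If $p\in C(\tau)$, then translating \eqref{eq:local} by $q$ and summing gives $\sum\partial B[p]=\partial I^d$. For small $p$ the converse holds, since terms near different points $q$ cannot cancel. A solution of \eqref{eq:local} remains a solution when a function $\R\to\R$ fixing $0$ is applied to all its coordinates. Therefore $C(\tau)$ is a finite union of linear subspaces. It is nonzero, because all the walls in one hyperplane can be moved together.

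Call $\tau$ \emph{reduced} if no tile contains the whole facet $x_1=0$ of the cube. We write $Y^+$ for the one-point compactification of $Y$.

\begin{proposition}\label{prop:retract}
If $\tau\in X^d_n$ is reduced, then $C(\tau)^+$ is a homotopy retract of $\TT_n^d$.
\end{proposition}
\begin{proof}
Write $C=C(\tau)$. Let $P$ be the open convex set of those $p$ for which every $B[p]$ has positive side lengths. It contains $0$. Every wall has a tile on each side, so for $p\in P$ all walls stay between the opposite facets of the cube. Hence $P$ is bounded, and $D=C\cap\overline P$ is a cone with apex $0$ over $L=C\cap\partial P$. The map $p\mapsto\tau[p]$ takes $D$ to $\TT_n^d$ and $L$ to $\TT^d_{n-1}$. Extend it over a second cone on $L$ using the homotopy $h_s$. The two cones together form a space homeomorphic to $C^+$, so we have a map $g\colon C^+\to\TT^d_n$.

We claim that $g^{-1}(\tau)=\{0\}$. The image of the second cone misses $\tau$, since $\tau$ is reduced and has $n$ tiles. So suppose that $p\in C\cap P$ and that $\tau[p]$ is a permutation of the tiles of $\tau$. If some tile has $B[p]\neq B$, choose one whose lowest corner $q$ has the least sum of coordinates.

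Fix $i$ with $q_i>0$. Let $B'$ be the tile containing $q+\eta(1,\ldots,1)-2\eta e_i$ for all small $\eta>0$, where $e_i$ is the $i$th unit vector. It is in contact with the lower $i$th facet of $B$, and its lowest corner has a smaller sum of coordinates. So $B'[p]=B'$, and that facet of $B$ does not move. As this holds for all such $i$, the lowest corner of $B[p]$ is $q$. But $B$ is the only tile of $\tau$ with lowest corner $q$, which is a contradiction. Thus no tile moves, and $p=0$.

Put $C_\varepsilon=\{p\in C:|p|<\varepsilon\}$. By Lemma~\ref{lem:coord}, for small $\varepsilon$ the map $g$ takes $C_\varepsilon$ homeomorphically onto an open neighborhood $U$ of $\tau$. By the claim and compactness, $g^{-1}(U)=C_\varepsilon$ if $\varepsilon$ is small enough. Follow $g$ by the map $\TT_n^d\to U^+$ which collapses the complement of $U$. The composite is the collapse $C^+\to C_\varepsilon^+$. Since $C$ is a cone, this is a homotopy equivalence.
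\end{proof}

\begin{lemma}\label{lem:sphere}
If $C$ is a finite union of linear subspaces, the largest of which has dimension $r$, then $S^r$ is a based homotopy retract of $C^+$.
\end{lemma}
\begin{proof}
Let $Z$ be one of the subspaces of dimension $r$, and choose an open ball $U\subset Z$ missing all the others. Then $U$ is open in $C$, and $Z^+\to C^+\to U^+$ is a homotopy equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}(a)}
The \emph{independence complex} $\Ind(G)$ of a graph $G$ has as its faces the sets of pairwise nonadjacent vertices. By a theorem of Jonsson (see \cite[Theorem 3.7]{barmak}), there is a finite bipartite graph $G$ with $\Ind(G)\simeq\Sigma K$. Name the vertices on its two sides $u_i$ and $v_j$, with all indices in $\{2,\ldots,m-1\}$ for some $m$. Assign to its $N$ edges the distinct \emph{levels} $1,3,\ldots,2N-1$.

We first take $d=3$ and tile $[0,m+2]^2\times[0,2N+1]$, which we later rescale to the unit cube. Write $i'=i+\frac12$ and $j'=j+\frac12$. Each vertex $u_i$ gets two \emph{combs} $\mathsf N_i,\mathsf S_i$, and each vertex $v_j$ gets two combs $\mathsf E_j,\mathsf W_j$. The tiles of a comb are as follows.
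\begin{itemize}
\item There is one \emph{spine}, of full height.
\item For each edge $u_iv_j$ at the vertex, of level $z$, there are a \emph{short tooth} and a \emph{long tooth}, occupying the heights $[z,z+1]$.
\item For every other integer $z\in[0,2N]$ there is a \emph{pad}, occupying the heights $[z,z+1]$.
\end{itemize}
Their projections to the $xy$-plane are given in the following table.
\begin{center}\footnotesize
\begin{tabular}{c|cccc}
&spine&pad&short tooth&long tooth\\ \hline
$\mathsf N_i$&$[i,i']\times[m{+}1,m{+}2]$&$[i',i{+}1]\times[m{+}1,m{+}2]$&$[i,i']\times[j{+}1,m{+}1]$&$[i',i{+}1]\times[j',m{+}2]$\\
$\mathsf S_i$&$[i',i{+}1]\times[0,1]$&$[i,i']\times[0,1]$&$[i',i{+}1]\times[1,j]$&$[i,i']\times[0,j']$\\
$\mathsf E_j$&$[m{+}1,m{+}2]\times[j',j{+}1]$&$[m{+}1,m{+}2]\times[j,j']$&$[i{+}1,m{+}1]\times[j',j{+}1]$&$[i',m{+}2]\times[j,j']$\\
$\mathsf W_j$&$[0,1]\times[j,j']$&$[0,1]\times[j',j{+}1]$&$[1,i]\times[j,j']$&$[0,i']\times[j',j{+}1]$
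\end{tabular}
\end{center}
These boxes have disjoint interiors, and their union is a union of unit cubes of the integer grid (Figure~\ref{fig:comb}). Take all the remaining unit cubes as tiles. To reach any larger number $n$ of tiles, add slabs of thickness $1$ on top. Call the result $\tau$. It is reduced.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\draw[gray] (0,0) grid (5,5);
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate around={\a:(2.5,2.5)}]
\draw[thick,fill=gray!80] (2,4) rectangle (2.5,5);
\draw[thick,fill=white] (2,3) rectangle (2.5,4);
\draw[thick,fill=brown!40] (2.5,2.5) rectangle (3,5);
\end{scope}}
\draw (2.5,5.4) node {$\mathsf N_i$};
\draw (2.5,-.4) node {$\mathsf S_i$};
\draw (5.5,2.5) node {$\mathsf E_j$};
\draw (-.5,2.5) node {$\mathsf W_j$};
\end{tikzpicture}
\caption{A horizontal slice at the level of the edge $u_iv_j$. The spines are grey and the long teeth are brown.}\label{fig:comb}
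\end{figure}

The four long teeth of an edge $u_iv_j$ of level $z$ meet along the segment $\{i'\}\times\{j'\}\times[z,z+1]$, which we call its \emph{axis}. In each comb the spine is in contact with all pads and long teeth. Each long tooth is in contact with its short tooth, and with the tip of another long tooth beside the axis. It follows that the plane $x=i'$ carries exactly two walls, which we name $\mathsf N_i$ and $\mathsf S_i$ after their spines, and that they meet only along axes. Likewise $y=j'$ carries two walls $\mathsf E_j$ and $\mathsf W_j$. All other walls lie in integer planes, and we call them \emph{integral}.

There are three kinds of local equation \eqref{eq:local}.
\begin{itemize}
\item If $q\in\Z^3$, only integral walls occur.
\item Suppose that exactly one coordinate of $q$ is not an integer. Then $q$ is not on an axis, so all the corners at $q$ have the same displacement in that coordinate. This displacement can be dropped from the equation, and again only integral walls occur.
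\item Otherwise $q$ is an end of an axis, and the tiles with corner $q$ are its four long teeth. They are all in contact with the unit cube beyond that end, so their corners at $q$ have the same vertical displacement. The equation becomes
$$\big([p_{\mathsf N_i}]-[p_{\mathsf S_i}]\big)\otimes\big([p_{\mathsf E_j}]-[p_{\mathsf W_j}]\big)=0 .$$
\end{itemize}
Let $\mathcal V$ be the vertex set of $G$, and put $\xi_{u_i}=p_{\mathsf N_i}-p_{\mathsf S_i}$ and $\xi_{v_j}=p_{\mathsf E_j}-p_{\mathsf W_j}$. We have shown that
$$C(\tau)\cong C_0\times\R^{\mathcal V}\times A_G,\qquad A_G=\{\xi\in\R^{\mathcal V}:\xi_u\xi_v=0\text{ for each edge }uv\},$$
where $C_0$ is a finite union of subspaces in the coordinates of the integral walls.

Taking absolute values retracts $A_G^+$ onto the compactification of $A_G\cap\R_{\geq0}^{\mathcal V}$, which is $\Sigma\Ind(G)\simeq\Sigma^2K$. Now apply Lemma~\ref{lem:sphere} to $C_0$. We find that $\Sigma^{r+|\mathcal V|+2}K$ is a homotopy retract of $C(\tau)^+=C_0^+\wedge S^{|\mathcal V|}\wedge A_G^+$ for some $r$. By Proposition~\ref{prop:retract} it is a homotopy retract of $\TT_n^3$. For $d>3$, multiply every tile by $I^{d-3}$, which does not change $C(\tau)$. \qed

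\subsection{Proof of Theorem~\ref{thm:high}(b)}
By Proposition~\ref{prop:cell}, the cells of $\TT^d_{n+1}$ outside $\TT^d_n$ have dimension greater than $dn^{1/d}-d$. So for $j\le dn^{1/d}-d-1$ the map $\pi_j(\TT_n^d)\to\pi_j(\TT^d_{n+1})$ is injective. It is also trivial, and this gives the lower bound.

For the upper bound, by Proposition~\ref{prop:retract} and Lemma~\ref{lem:sphere}, it suffices to find a reduced tiling with $n$ tiles and at most $2dn^{1/d}$ walls. Put $e=d-2$. Consider the following words of length $d$, where $1\le l\le e$:
$$o=0\,0^e\,0,\qquad g={*}\,0^e\,1,\qquad h=1\,{*}^e\,0,\qquad a_l=0\,0^{l-1}1{*}^{e-l}\,{*},\qquad c_l=1\,{*}^{l-1}10^{e-l}\,1 .$$
A star matches either digit. Every binary word of length $d$ matches exactly one of these, as one sees by looking at its two end letters and at the first or last $1$ between them. Partitions of $\{0,1\}^d$ into $2d-1$ subcubes are studied in \cite{FH}. They suggested this family, which for $d=3$ is the partition called $S_3$ there.

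Tile $[0,2k]^d$ by the boxes obtained from these words by replacing each star with $[0,2k]$ and each digit with any interval $[t,t+1]$ for which $t$ has that parity. Call this tiling $\sigma_k$. Its number of tiles $M(k)$ is a polynomial of degree $d$. Since $o$ and $c_1$ have no stars, $M(k)\geq2k^d$.

We claim that each hyperplane $x_i=t$, for an integer $0<t<2k$, carries just one wall of $\sigma_k$. Let $\Gamma_i$ be the graph on the words having a digit in position $i$, where two words are adjacent if $i$ is the only position in which they have opposite digits. Then $\Gamma_i$ is connected, and for each $j\neq i$ one of its vertices has a star in position $j$:
\begin{itemize}
\item For $i=1$, the word $h$ is adjacent to $o$ and to every $a_l$, and $a_l$ is adjacent to $c_l$. The stars come from $h$ and $a_1$.
\item For $i=d$, the word $g$ is adjacent to $o$ and $h$, and $h$ is adjacent to every $c_l$. The stars come from $g$ and $h$.
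\item For $i=l+1$, the word $a_l$ is adjacent to $o$, $g$ and all $a_{l'}$ with $l'>l$. The word $c_l$ is adjacent to $g$ and all $c_{l'}$ with $l'<l$. The stars come from $g$, $a_l$ and $c_l$.
\end{itemize}
Consider a $2\times\cdots\times2$ block of grid cubes centered on the hyperplane. Its interior meets one tile for each word. Since $\Gamma_i$ is connected, the facets on the hyperplane that meet this interior belong to one wall. Two blocks which differ by a unit step in direction $j\ne i$ share such a facet, thanks to the star in position $j$. This proves the claim, so $\sigma_k$ has $d(2k-1)$ walls.

Let $w(n)\le n-1$ be the least number of walls in a tiling with $n$ tiles. For large $n$, take the largest $k$ with $M(k)+2\le n$, and put $n'=n-M(k)-1$. Then $1\le n'\le M(k+1)-M(k)=O(n^{1-1/d})$. In the direction $x_2$, stack a copy of $\sigma_k$, a single slab, and a tiling with $n'$ tiles and $w(n')$ walls. This gives a reduced tiling with $n$ tiles. Its number of walls is
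$$d(2k-1)+2+w(n')\le 2^{1-1/d}\,d\,n^{1/d}+w(n').$$
By induction $w(n)=O(n^{1/d})$. Hence $w(n')=o(n^{1/d})$, and the right side is at most $2dn^{1/d}$ for large $n$. \qed

For example, when $d=3$ the tiling $\sigma_1$ has five tiles and $C(\sigma_1)=\R^3$. So $S^3$ is a homotopy retract of $\TT^3_5$, and already this space is not a wedge of $4$-spheres.

\section{Symmetric tilings and the count modulo 4}
Corollary~\ref{cor:signed} shows that $t_n\equiv b_n\pmod2$. A variant of the symmetry argument in \cite[\S4]{CM} improves this by one power of $2$.

\begin{lemma}\label{lem:sym}
Modulo $4$, we have $t_n\equiv -b_n$ if $4\mid n$, and $t_n\equiv b_n$ otherwise.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:signed}, $t_n=b_n+2o_n$, where $o_n$ counts the rectangulations with $n$ tiles and an odd number of singular vertices. The quarter turn acts on rectangulations, and its nontrivial orbits have even size. So modulo $2$ we may count only fixed rectangulations, both in $t_n$ and in $o_n$.

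The tilings representing a rectangulation form a convex set when they are parametrized by the positions of their vertices \cite[\S3]{CM}. If the rectangulation is fixed, the quarter turn acts affinely on this set, and averaging an orbit gives an invariant tiling. The center of the square is then either interior to a tile or a singular vertex. All other tiles and singular vertices come in orbits of size $4$. So either $n\equiv1\pmod 4$ and the number of singular vertices is even, or $4\mid n$ and this number is odd. Thus $o_n$ is even if $4\nmid n$, while $o_n\equiv t_n\equiv b_n\pmod 2$ if $4\mid n$.
\end{proof}

We compute $b_n$ in one residue class from the sum \eqref{eq:sum}. The recurrence will then give the others.

\begin{lemma}\label{lem:five}
For all $m\geq0$ we have $b_{8m+5}\equiv2f(m+1)\pmod4$.
\end{lemma}
\begin{proof}
Let $n=8m+5$ and let $\nu$ be the $2$-adic valuation. The factor in front of the sum in \eqref{eq:sum} has valuation $0$. Let $T_j$ be the $j$th summand. By Kummer's theorem, $\nu(T_j)$ is the total number of borrows and carries in the binary computations
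$$n-(j+2),\qquad (n+2)-j,\qquad (n+1)+(j+1).$$
The numbers $n$, $n+2$ and $n+1$ end in $101$, $111$ and $110$. Write $j=8r+\rho$ with $0\le\rho\le7$. We identify an integer with the set of positions of its binary $1$s. We show that every $T_j$ is even, and count those with $\nu(T_j)=1$.

If $\rho\in\{1,2,6\}$, the addition has two carries in the last three places. If $\rho\in\{4,5\}$, the first subtraction has two borrows there. These terms vanish modulo $4$.

If $\rho=0$, then $\nu(T_j)=1+2\nu\binom mr+\nu\binom{m+r}r$. This is $1$ exactly when $r\subset m$ and $r\cap m=\emptyset$, that is, when $r=0$.

If $\rho=3$, then $\nu(T_j)=1+2\nu\binom mr+c$, where $c$ counts the carries when $m$ and $r$ are added with an incoming carry. This is $1$ exactly when $r=0$ and $m$ is even.

If $\rho=7$, put $s=r+1$, so that $1\le s\le m$. Then
$$\nu(T_j)=\nu\binom ms+\nu\binom m{s-1}+\nu\binom{m+s}s.$$
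The first and third terms cannot both vanish. So $\nu(T_j)\geq1$, and equality means that $s-1\subset m$ and one of the following holds.
\begin{itemize}
\item We have $s\subset m$, and $m+s$ has exactly one carry. This says that $s=2^e$ and $m$ ends in $01^{e+1}$. There is one such $s$ if $m$ is odd, and none otherwise.
\item We have $s\cap m=\emptyset$, and $m-s$ has exactly one borrow. Since $s-1\subset m$, this says that $s=2^e$ and $m$ ends in $101^e$. There is one such $s$ if $f(m+1)=1$, and none otherwise.
\end{itemize}
Whether $m$ is even or odd, the number of terms of valuation $1$ is therefore $2+f(m+1)$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $k\geq0$, and put $A=b_{4k}$, $B=b_{4k+1}$, $E=b_{4k+4}$ and $F=b_{4k+5}$. Then, modulo $4$,
\begin{gather}
b_{4k+2}\equiv2\big((k+1)B+kA\big),\qquad b_{4k+3}\equiv2(B+kA),\label{eq:I}\\
(k+2)(B+E)\equiv2kA,\qquad (k+2)F\equiv(k+1)E+B+kA.\label{eq:II}
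\end{gather}
\end{lemma}
\begin{proof}
Dividing \eqref{eq:rec} by $2$ for $n=4k+2,\ldots,4k+5$ gives
\begin{align*}
(4k+5)(2k+3)\,b_{4k+2}&=(88k^2+110k+30)\,B+2k(4k-1)\,A,\\
(2k+3)(4k+7)\,b_{4k+3}&=(88k^2+154k+63)\,b_{4k+2}+2k(4k+1)\,B,\\
(4k+7)(2k+4)\,E&=(88k^2+198k+107)\,b_{4k+3}+(2k+1)(4k+1)\,b_{4k+2},\\
(2k+4)(4k+9)\,F&=(88k^2+242k+162)\,E+(2k+1)(4k+3)\,b_{4k+3}.
\end{align*}
The first two equations show that $b_{4k+2}$ and $b_{4k+3}$ are even. Put $\gamma=(2k+3)b_{4k+2}/2$ and $\delta=(2k+3)b_{4k+3}/2$. Divide by $2$ again and reduce modulo $4$, using $2k+1\equiv-(2k+3)$. The four equations become
$$\gamma\equiv-(k+1)B-kA,\qquad -\delta\equiv\gamma+kB,\qquad -(k+2)E\equiv\delta-\gamma,\qquad (k+2)F\equiv(k+1)E+\delta .$$
The first two of these give $\delta\equiv B+kA$ and \eqref{eq:I}. Substituting in the last two gives \eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod4}]
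Write $m$ in binary as $u01^e$, allowing leading zeros, so that $m+1$ is $u10^e$. Now $m$ is odd exactly when $e\geq1$, and $f(m+1)=1$ exactly when $u$ ends in $1$. Counting blocks $10$ gives
\begin{equation}\label{eq:beta}
\beta(m+1)\equiv\beta(m)+m+f(m+1)\pmod2 .
\end{equation}
From now on congruences are modulo $4$. We show by induction that $b_{8m}$ is even and $b_{8m+1}\equiv(-1)^{\beta(m)}$, and we find the other residues along the way. The case $m=0$ is clear.

Apply Lemma~\ref{lem:four} with $k=2m$. Here $A$ is even, $B$ is odd, and $F$ is even by Lemma~\ref{lem:five}. So \eqref{eq:I} gives $b_{8m+2}\equiv b_{8m+3}\equiv2$. The second congruence in \eqref{eq:II} reads $0\equiv(2m+1)E+B$. Hence
$$b_{8m+4}\equiv-(-1)^{m+\beta(m)}.$$

Next apply it with $k=2m+1$. Now $A=b_{8m+4}$ is odd and $B=b_{8m+5}\equiv2f(m+1)$. So \eqref{eq:I} gives $b_{8m+6}\equiv b_{8m+7}\equiv2$. The first congruence in \eqref{eq:II} gives
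$$b_{8m+8}\equiv2+2f(m+1),$$
which is even. Since $k+2\equiv-k$, the second gives $F\equiv B-A$. By \eqref{eq:beta},
$$b_{8m+9}\equiv2f(m+1)+(-1)^{m+\beta(m)}\equiv(-1)^{\beta(m+1)}.$$
This completes the induction. Lemma~\ref{lem:sym} turns these residues into the stated residues of $t_n$.

Finally, if $t_n$ were eventually periodic modulo $4$, then $f$ would be eventually periodic, with some period $2^eu$ where $u$ is odd. But $f(2^ev)\neq f(2^e(v+2u))$ for every odd $v>0$.
\end{proof}

\end{document}
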